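\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\slc}{\mathcal{SLC}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imaginary}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Special Lagrangian webbing from homogeneous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the webbing theorem of Solomon and Yuval. It states that a transverse Maslov index $0$ intersection point of two positive Lagrangians in a Calabi-Yau manifold emits a regular family of imaginary special Lagrangian cylinders, and that near this point the two Lagrangians are joined by a $C^{1,1}$ geodesic. We find the linear model by minimizing a function of $n$ real variables. We describe the nearby cylinders explicitly by potentials homogeneous of degree two. A single formula for the Liouville form then gives the linearized equation, the time parameter of the geodesic and its Hamiltonian.
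\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Throughout, $(X,\omega,J,\Omega)$ is a \emph{Calabi-Yau manifold} of complex dimension $n$. By this we mean a K\"ahler manifold together with a nowhere vanishing holomorphic $n$-form $\Omega$. The metric $g=\omega(\cdot,J\cdot)$ is not assumed Ricci flat. We call an oriented Lagrangian \emph{positive} when $\real\Omega$ restricts to a positive volume form on it. We call it \emph{imaginary special} when $\real\Omega$ restricts to zero and $\imaginary\Omega$ restricts to a positive volume form.

Solomon~\cite{solomon} introduced geodesics of positive Lagrangians as an approach to the existence and uniqueness of special Lagrangians. They are governed by a degenerate elliptic equation~\cite{rubinstein-solomon}. Solomon and Yuval~\cite{cylinders} observed that along a geodesic from $\Lambda_0$ to $\Lambda_1$, each level set of the Hamiltonian traces out an imaginary special Lagrangian cylinder with boundary in $\Lambda_0$ and $\Lambda_1$. These cylinders solve an elliptic problem, and the family they form is called the cylindrical transform of the geodesic.

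\subsection{Statement of results}
Write $\slc(S^{n-1};\Lambda_0,\Lambda_1)$ for the space of immersed imaginary special Lagrangian cylinders $S^{n-1}\times[0,1]\to X$ whose two boundary spheres are embedded in $\Lambda_0$ and $\Lambda_1$ respectively. The remaining terms are defined in Section~\ref{sec:background}. Our purpose is to give a short proof of the following result, which is Theorem~1.1 of~\cite{webbing}.

\begin{thm}[Solomon--Yuval]\label{thm:web}
Suppose the smoothly embedded positive Lagrangians $\Lambda_0,\Lambda_1\subset X$ meet transversally at $q$, and the Maslov index of $q$ is $0$.
\begin{enumerate}[(a)]
\item\label{web:a} Some family $(Z_s)_{s\in(0,\epsilon)}$ in $\slc(S^{n-1};\Lambda_0,\Lambda_1)$ converges regularly to $q$.
\item\label{web:b} There is a $C^{1,1}$ geodesic $(U_t)_{t\in[0,1]}$ of open positive Lagrangians such that $U_i$ is an open neighborhood of $q$ in $\Lambda_i$ for $i=0,1$.
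\end{enumerate}
\end{thm}

Exchanging $\Lambda_0$ and $\Lambda_1$ gives the case of index $n$. Part~\ref{web:a} has recently become the initial step of the web evolution of Kapota and Solomon~\cite{kapota-solomon}. On the way to Theorem~\ref{thm:web} we also recover the linear existence theorem of~\cite{webbing}.

\begin{thm}[Solomon--Yuval]\label{thm:linear}
Any pair of positive Lagrangian subspaces of $\C^n$ with Maslov index $0$ is joined by a geodesic of linear subspaces whose Hamiltonian is a negative semi-definite quadratic form. For a transverse pair, the form is negative definite.
\end{thm}

The proof of Theorem~\ref{thm:web} in~\cite{webbing} has four stages.
\begin{enumerate}
\item Theorem~\ref{thm:linear} is proved by the continuity method, using an a priori estimate and the absence of conjugate points.
\item The resulting cylinder is perturbed in a Weinstein neighborhood adapted to the boundary conditions.
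\item The inverse cylindrical transform of~\cite{cylinders} produces a geodesic. Its time parameter comes from a Dirichlet problem on each cylinder, and its Hamiltonian from the relative Lagrangian flux.
\item The $C^{1,1}$ regularity is deduced from a theory of geodesics of tangent cones, and from the fact that blowing up commutes with the cylindrical transform.
\end{enumerate}
It is noted in~\cite{webbing} that the first stage could instead be based on Lawlor's existence theorem~\cite{lawlor}, together with an analysis of harmonic functions on Lawlor's cylinders.

We use two observations. First, the angles by which a linear geodesic turns are the partial derivatives of a single function of its parameters. So the first stage reduces to minimizing a proper function. Second, a function $u(x,t)$ homogeneous of degree two in $x\in\R^n$, with $\dot u=\partial u/\partial t>0$, determines the Lagrangian cylinder
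\[
\{\,x+\ii\,\nabla u(x,t)\;:\;\dot u(x,t)=1\,\}\subset\C^n,
\]
on which the Liouville form is $dt$. This takes the place of the Weinstein neighborhood in the second stage. It also settles the third stage by formulas: if $u_s$ is the potential of the cylinder at scale $s$, then the Hamiltonian is $-s^2$ and the time parameter is $t-s\,\partial_su_s/(2\dot u_s)$. The geodesic so obtained is linear up to an error of order $s^2$ by construction, so the fourth stage reduces to differentiating that error twice.

The plan of rescaling, perturbing a model cylinder and sweeping out a geodesic is due to Solomon and Yuval. So are the use of gradient lines on the cylinders to lift the geodesic, and the principle that a linear cone derivative gives $C^{1,1}$ regularity. The model cylinder is Lawlor's; see Remark~\ref{rem:lawlor}. Passing from $u$ to a level set of $\dot u$ is a geometric form of the partial Legendre transform, which Darvas and Rubinstein~\cite{darvas-rubinstein} applied to geodesics of Lagrangian graphs.

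The only analytic input is standard elliptic theory. We use no lemma of~\cite{webbing}. From~\cite{cylinders} we take only the manifold structure on the space of cylinders, which is needed to state part~\ref{web:a} and plays no role in the construction.

\subsection{Outline}
Section~\ref{sec:background} contains the definitions. Section~\ref{sec:linear} constructs the linear model and proves Theorem~\ref{thm:linear}. Section~\ref{sec:potentials} introduces the potentials and solves for the cylinders. Section~\ref{sec:geodesic} assembles the cylinders into a geodesic and ends with the proof of Theorem~\ref{thm:web}.

\section{Background}\label{sec:background}

\subsection{Lagrangian subspaces}
A real basis of a Lagrangian subspace $P\subset T_zX$ is a complex basis of $T_zX$, so $\Omega|_P\neq0$. If $P$ is positive, its \emph{phase} is the argument in $(-\frac\pi2,\frac\pi2)$ of the value of $\Omega$ on an oriented basis.

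Let $P_0,P_1\subset T_qX$ be positive Lagrangian subspaces with phases $\theta_0,\theta_1$. There are angles $\beta_j\in[0,\pi)$ and an oriented orthonormal basis $(e_j)$ of $P_0$ such that the vectors $e^{\ii\beta_j}e_j$ span $P_1$. The subspaces are transverse exactly when all $\beta_j>0$. Their \emph{Maslov index} is $(\sum_j\beta_j+\theta_0-\theta_1)/\pi$, and the index of an intersection point is that of the two tangent spaces. So index $0$ means
\begin{equation}\label{eq:maslov}
\beta_1+\dots+\beta_n=\theta_1-\theta_0 .
\end{equation}
In this case, identify $T_qX$ with $\C^n$ by the unitary basis $e^{\ii\beta_j/2}e_j$. Write $\omega_0,g_0,\Omega_0$ for the constant tensors on $\C^n$ given by $\omega,g,\Omega$ at $q$. Multiplying $\Omega$ by a positive constant affects none of the notions considered here. So, with $\theta_*=(\theta_0+\theta_1)/2$, we may assume
\begin{equation}\label{eq:normal}
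\begin{gathered}
P_0=\diag(e^{-\ii\beta_j/2})\,\R^n,\qquad P_1=\diag(e^{\ii\beta_j/2})\,\R^n,\\
\Omega_0=e^{\ii\theta_*}dz_1\wedge\dots\wedge dz_n .
\end{gathered}
\end{equation}

The next identity is the basis of McLean's deformation theory~\cite{mclean}.

\begin{lemma}\label{lem:star}
Let $P\subset T_zX$ be Lagrangian with $\real\Omega|_P=0$. Orient $P$ so that $\imaginary\Omega|_P=\rho\vol$ with $\rho>0$. Then for all $V\in T_zX$,
\[
(i_V\real\Omega)|_P=\rho*\bigl((i_V\omega)|_P\bigr).
\]
\end{lemma}
\begin{proof}
Both sides vanish for $V\in P$. For $V=Je$ with $e\in P$, we have $(i_V\omega)|_P=-e^\flat$ and $(i_V\real\Omega)|_P=-(i_e\imaginary\Omega)|_P=-\rho*e^\flat$.
\end{proof}

\subsection{Geodesics}
Geodesics in~\cite{cylinders,webbing} are allowed finitely many cone points. We need only the following special case of that definition.

\begin{dfn}\label{dfn:geodesic}
Let $B\subset\R^n$ be the open ball of radius $\epsilon$ about $0$. Let $\Psi_t:B\to X$, $t\in[0,1]$, be $C^1$ positive Lagrangian immersions with $\Psi_t(0)=q$. Assume the family is \emph{cone-smooth}, that is, $\Psi_t(sp)$ is a smooth function of $(p,t,s)\in S^{n-1}\times[0,1]\times[0,\epsilon)$. The Lagrangians $U_t$ parameterized by $\Psi_t$ form a \emph{geodesic}, with \emph{horizontal lifting} $(\Psi_t)_t$ and \emph{Hamiltonian} $h\in C^\infty(B)$ independent of $t$, if on $B\setminus\{0\}$ we have
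\begin{equation}\label{eq:geodesic}
\Psi_t^*(i_{\partial_t\Psi_t}\omega)=dh,\qquad \Psi_t^*(i_{\partial_t\Psi_t}\real\Omega)=0 .
\end{equation}
If the map $(x,t)\mapsto\Psi_t(x)$ is $C^{1,1}$, the geodesic is said to be $C^{1,1}$. For linear subspaces of $\C^n$, one takes $B=\R^n$ and $\Psi_t$ linear.
\end{dfn}

\subsection{Special Lagrangian cylinders}
Put $L=S^{n-1}\times[0,1]$. An element of $\slc=\slc(S^{n-1};\Lambda_0,\Lambda_1)$ is an immersion $L\to X$, taken up to reparameterization, that pulls back $\omega$ and $\real\Omega$ to zero and embeds $S^{n-1}\times\{i\}$ in $\Lambda_i$. It is oriented by $\imaginary\Omega$. Since $\Lambda_i$ is positive, the cylinder never shares a tangent space with $\Lambda_i$.

The next definition presupposes that $\slc$ is a smooth $1$-dimensional manifold, which is~\cite[Theorem~1.2]{cylinders}. A smooth family of immersions $\chi_s$ gives a smooth path in this manifold, whose velocity is identified with the $1$-form $\chi_s^*(i_{\partial_s\chi_s}\omega)$. A \emph{ray} is a connected open proper subset of a component of $\slc$ with non-compact closure.

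\begin{dfn}[\cite{cylinders}]\label{dfn:regular}
The family $(Z_s)_{s\in(0,\epsilon)}$ \emph{converges regularly} to $q$ if there is a smooth map $\Phi:L\times[0,\epsilon)\to X$, with $\Phi(\cdot,s)$ representing $Z_s$, such that the following hold.
\begin{enumerate}[(i)]
\item\label{reg:point} $\Phi(\cdot,0)\equiv q$.
\item\label{reg:tangent} The map $\partial_s\Phi(\cdot,0):L\to T_qX$ is an immersion, embeds each boundary sphere, and is nowhere tangent to the Euler (radial) vector field.
\item\label{reg:immersion} $\Phi$ immerses $L\times(0,\epsilon)$ and embeds $S^{n-1}\times\{i\}\times(0,\epsilon)$ for $i=0,1$.
\item\label{reg:ray} The map $s\mapsto Z_s$ is a diffeomorphism from $(0,\epsilon)$ onto a ray.
\end{enumerate}
\end{dfn}

As in~\cite{cylinders,webbing}, the manifold $\slc$ is considered for connected cylinders, so $n\geq2$ in~\ref{reg:ray}. Everything else below holds also for $n=1$, where a cylinder is a pair of arcs.

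\subsection{Elliptic theory}
Fix $\alpha\in(0,1)$, and let $C^{k,\alpha}(L;\partial L)$ be the space of $C^{k,\alpha}$ functions vanishing on $\partial L$. We use the following facts; see~\cite[Chapters~6 and~17]{gilbarg-trudinger} and~\cite{adn}.
\begin{enumerate}[(E1)]
\item\label{E1} The Laplacian of a smooth metric on $L$ is an isomorphism $C^{2,\alpha}(L;\partial L)\to C^\alpha(L)$.
\item\label{E2} Let $u\in C^{2,\alpha}(L)$ have smooth boundary values and solve a smooth scalar second order equation, possibly non-linear, that is elliptic at $u$. Then $u\in C^\infty(L)$. If instead $u$ solves a linear elliptic equation with smooth coefficients and right-hand side in $C^{k,\alpha}(L)$, then $u\in C^{k+2,\alpha}(L)$.
\end{enumerate}

\section{Linear geodesics}\label{sec:linear}

We work in $\C^n$ with the normal form~\eqref{eq:maslov},~\eqref{eq:normal}.

\begin{prop}\label{prop:ode}
Suppose all $\beta_j>0$. There are smooth paths $w_j=r_je^{\ii\phi_j}$, defined for $t\in[0,1]$, with $r_j>0$ and $\phi_j$ increasing from $-\beta_j/2$ to $\beta_j/2$, such that
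\begin{equation}\label{eq:ode}
\overline{w}_j\,\dot w_j=2(\tan\theta+\ii),\qquad\text{where}\quad\theta=\theta_*+\sum_k\phi_k\in[\theta_0,\theta_1].
\end{equation}
\end{prop}

\begin{proof}
We first use $\theta\in[\theta_0,\theta_1]$ as the parameter. For $b\in\R^n$, let $\ell=\ell(b,\theta)$ be the unique solution of
\[
\prod_j(\ell-b_j)=\sec^2\theta,\qquad \ell>\max_k b_k .
\]
It is a simple root, so it is smooth in $(b,\theta)$. Put $r_j=\sqrt{\ell-b_j}$ and $\mu=(\sum_kr_k^{-2})^{-1}$. Logarithmic differentiation gives
\begin{equation}\label{eq:ell}
\frac{\partial\ell}{\partial b_j}=\frac{\mu}{r_j^2},\qquad \frac{\partial\ell}{\partial\theta}=2\mu\tan\theta .
\end{equation}
Consider the function
\[
F(b)=\int_{\theta_0}^{\theta_1}\ell(b,\theta)\,d\theta-\sum_j\beta_jb_j .
\]
Adding a constant to all the $b_j$ adds the same constant to $\ell$, so by~\eqref{eq:maslov} it leaves $F$ unchanged. On the closed set $\{\max_kb_k=0\}$ we have $\ell>0$, and hence $F(b)\geq\sum_j\beta_j|b_j|$. Therefore $F$ attains a minimum on $\R^n$. Fix a minimizer $b$. By~\eqref{eq:ell}, the equation $dF_b=0$ reads
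\[
\int_{\theta_0}^{\theta_1}\frac{\mu}{r_j^2}\,d\theta=\beta_j,\qquad j=1,\dots,n.
\]
So $\phi_j(\theta)=-\beta_j/2+\int_{\theta_0}^\theta\mu r_j^{-2}$ increases from $-\beta_j/2$ to $\beta_j/2$. The equality $\theta_*+\sum_k\phi_k=\theta$ holds at $\theta_0$ by~\eqref{eq:maslov}, and it persists because $\sum_k\mu r_k^{-2}=1$. By~\eqref{eq:ell}, the paths $w_j=r_je^{\ii\phi_j}$ satisfy
\[
\overline w_j\frac{dw_j}{d\theta}=\frac12\frac{d(r_j^2)}{d\theta}+\ii\,r_j^2\frac{d\phi_j}{d\theta}=\mu(\tan\theta+\ii).
\]
Finally, let $T=\frac12\int_{\theta_0}^{\theta_1}\mu$. Passing to the parameter $t=\frac1{2T}\int_{\theta_0}^\theta\mu$ and dividing each $w_j$ by $\sqrt T$ gives~\eqref{eq:ode}.
\end{proof}

Put $A(t)=\diag(w_j(t))$. Then $A(t)\R^n$ is a positive Lagrangian subspace of phase $\theta(t)$, and $A(i)\R^n=P_i$ for $i=0,1$. Let $\langle a,a'\rangle=\sum_j\overline a_ja'_j$, so that $\langle\cdot,\cdot\rangle=g_0+\ii\,\omega_0$. For $x,\xi\in\R^n$, equation~\eqref{eq:ode} gives
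\begin{equation}\label{eq:herm}
\langle A\xi,\dot Ax\rangle=2(\tan\theta+\ii)\,\xi\cdot x .
\end{equation}
It also gives $\dot Ax=(\tan\theta+\ii)A\eta$ for the real vector $\eta=(2x_j/r_j^2)_j$. Since $(\tan\theta+\ii)e^{\ii\theta}=\ii\sec\theta$, it follows that
\begin{equation}\label{eq:hor}
\real\Omega_0(\dot Ax,A\xi_2,\dots,A\xi_n)=0,\qquad x,\xi_2,\dots,\xi_n\in\R^n .
\end{equation}

\begin{lemma}\label{lem:model}
The map $f:L\to\C^n$, $f(p,t)=A(t)p$, is an imaginary special Lagrangian immersion. It embeds $S^{n-1}\times\{i\}$ in $P_i$ and is nowhere tangent to the Euler vector field. In the metric $f^*g_0$, the vector $\partial_t$ is orthogonal to the spheres $S^{n-1}\times\{t\}$.
\end{lemma}
\begin{proof}
The image of $df$ is spanned by $\dot Ap\neq0$ and the vectors $A\xi$ with $\xi\perp p$. By~\eqref{eq:herm}, the first is orthogonal to the others for both $g_0$ and $\omega_0$. So $f$ is a Lagrangian immersion with the stated orthogonality, and $f^*\real\Omega_0=0$ by~\eqref{eq:hor}. Also $\omega_0(Ap,\dot Ap)=2$, so the Euler vector $Ap$ is not tangent to the Lagrangian $f$. The boundary assertion holds because $A(i):\R^n\to P_i$ is an isomorphism.
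\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
In the transverse case, \eqref{eq:herm} and~\eqref{eq:hor} show that $\Psi_t=A(t)$ satisfies~\eqref{eq:geodesic} with $h=-|x|^2$. In general, apply Proposition~\ref{prop:ode} to the indices with $\beta_j>0$, if there are any, and put $w_j\equiv1$ for the rest. The same computation gives~\eqref{eq:geodesic} with $h=-\sum_{\beta_j>0}x_j^2$.
\end{proof}

\begin{rem}\label{rem:lawlor}
Up to normalization, \eqref{eq:ode} is the system derived in~\cite[Section~3]{webbing}. After a change of time it is Joyce's equation for evolving ellipsoids~\cite{joyce}. The cylinder $f$ is a piece of a Lawlor neck~\cite{lawlor}, \cite[Chapter~7]{harvey}, and the existence of parameters realizing prescribed angles goes back to Lawlor. Prescribing a gradient by minimizing a proper function is a classical device, as in the Minkowski problem. We have not seen it applied to Lawlor's angles.
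\end{rem}

\section{Cylinders from homogeneous potentials}\label{sec:potentials}

From now on, $\Lambda_0,\Lambda_1,q$ are as in Theorem~\ref{thm:web} and $P_i=T_q\Lambda_i$.

\subsection{Rescaling}
Choose Darboux coordinates $(x,y)$ centered at $q$ in which $\Lambda_0=\{y=0\}$. By transversality, $\Lambda_1$ is locally a graph $\{x=\nabla k(y)\}$. The symplectic shear $(x,y)\mapsto(x-\nabla k(y),y)$ makes both Lagrangians linear. Compose the resulting chart with the inverse of its differential at $q$. This identifies a neighborhood of $q$ with a neighborhood of $0$ in $T_qX=\C^n$ so that
\[
\omega=\omega_0,\qquad\Lambda_i=P_i,\qquad g|_0=g_0,\qquad\Omega|_0=\Omega_0 .
\]
We now write $z=x+\ii y$ for the coordinates of~\eqref{eq:normal}.

Let $g_s$ and $\Omega_s$ be the tensors whose coefficients at $z$ are those of $g$ and $\Omega$ at $sz$. On any bounded set they are defined for small $|s|$, depend smoothly on $s$, and equal $g_0$ and $\Omega_0$ at $s=0$. For $s>0$, multiplication by $s$ pulls $\omega,g,\Omega$ back to $s^2\omega_0,\ s^2g_s,\ s^n\Omega_s$.

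\subsection{Potentials}
Since $|\phi_j|\leq\beta_j/2<\pi/2$, the matrix $\real A(t)=\diag(r_j\cos\phi_j)$ is invertible. We regard $L$ as a hypersurface in $(\R^n\setminus\{0\})\times[0,1]$ by means of
\[
(p,t)\mapsto(x,t)=(\real A(t)\,p,\;t).
\]
Each function $u$ on $L$ extends uniquely to a function $u(x,t)$ that is positively homogeneous of degree two in $x$. We write $\nabla u$ for the $x$-gradient of the extension, and $\dot u$ for its $t$-derivative \emph{at fixed $x$}. When $\dot u>0$, define
\[
f_u:L\to\C^n,\qquad f_u=\dot u^{-1/2}\,(x+\ii\,\nabla u)\big|_L .
\]
The value of $f_u$ at a point is a smooth function of the $1$-jet of $u|_L$ there.

The model cylinder has the potential
\[
u_0=\frac12\sum_jx_j^2\tan\phi_j(t).
\]
Indeed, $\dot\phi_j=2/r_j^2$ by~\eqref{eq:ode}, so $\dot u_0=\sum_jx_j^2/(r_j\cos\phi_j)^2$. Hence $\dot u_0=1$ on $L$ and $f_{u_0}=f$. If $u=u_0$ on $\partial L$, then $\nabla u=\nabla u_0$ there, so
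\begin{equation}\label{eq:boundary}
f_u(p,i)=\dot u^{-1/2}A(i)p\in P_i,\qquad i=0,1 .
\end{equation}

Let $\lambda=\frac12(x\cdot dy-y\cdot dx)$ be the Liouville form, so $d\lambda=\omega_0$. For any map $\Gamma$ into $\C^n$ and any real function $c$ on its domain, the terms involving $dc$ cancel in $(c\,\Gamma)^*\lambda$. Thus
\begin{equation}\label{eq:scale}
(c\,\Gamma)^*\lambda=c^2\,\Gamma^*\lambda .
\end{equation}

\begin{lemma}\label{lem:liouville}
Let $(u_s)_s$ be a smooth family of functions on $L$ with $\dot u_s>0$. Put $\chi(p,t,s)=f_{u_s}(p,t)$ and $v=\partial_su_s/\dot u_s$. Then
\[
\chi^*\lambda=dt+v\,ds,\qquad\text{and so}\qquad\chi^*\omega_0=dv\wedge ds .
\]
In particular, $f_{u_s}^*\omega_0=0$ for each $s$.
\end{lemma}
\begin{proof}
Write $u=u_s(x,t)$ and $\Gamma(x,t,s)=x+\ii\,\nabla u$. We have $\lambda=\frac12d(x\cdot y)-y\cdot dx$, and $x\cdot\nabla u=2u$ by homogeneity. Hence
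\[
\Gamma^*\lambda=du-\nabla u\cdot dx=\dot u\,dt+\partial_su\,ds .
\]
Apply~\eqref{eq:scale} with $c=\dot u^{-1/2}$ and restrict to $L$.
\end{proof}

\subsection{The Dirichlet problem}

\begin{prop}\label{prop:solve}
For some $\epsilon>0$, the potential $u_0$ extends to a smooth family $(u_s)_{s\in[0,\epsilon)}$ with $\dot u_s>0$ and $u_s=u_0$ on $\partial L$, such that each $f_{u_s}$ is an immersion with $f_{u_s}^*\real\Omega_s=0$.
\end{prop}
\begin{proof}
Let $*$ be the Hodge star of $f^*g_0$. For small $|s|$ and $u$ near $u_0$ in $u_0+C^{2,\alpha}(L;\partial L)$, we have $\dot u>0$ and $f_u$ is an immersion. Put
\[
\mathcal F(u,s)=*f_u^*\real\Omega_s\in C^\alpha(L).
\]
Pointwise, this is a smooth function of $s$ and the $2$-jet of $u$. So $\mathcal F$ is a smooth map of Banach spaces, and $\mathcal F(u_0,0)=0$ by Lemma~\ref{lem:model}.

Vary $u_0$ in the direction of a smooth function $v$, and let $V$ be the resulting variation of $f$. Since $\dot u_0=1$ on $L$, Lemma~\ref{lem:liouville} gives $f^*(i_V\omega_0)=-dv$. By Cartan's formula and Lemma~\ref{lem:star}, in which $\rho=1$ for $\Omega_0$, the linearization of $\mathcal F$ in $u$ is
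\[
v\mapsto*\,d\,f^*(i_V\real\Omega_0)=-*d*dv .
\]
This is the Laplacian. By~\ref{E1} and the implicit function theorem, there is a locally unique solution $u_s$ of $\mathcal F(u_s,s)=0$, depending smoothly on $s$ in $C^{2,\alpha}$.

For small $s$, the linearization at $(u_s,s)$ is still elliptic and invertible. By~\ref{E2}, each $u_s$ is smooth, and this linearization is an isomorphism $C^{k+2,\alpha}(L;\partial L)\to C^{k,\alpha}(L)$ for every $k$. Apply the implicit function theorem at $(u_s,s)$ in these spaces. By local uniqueness, $s\mapsto u_s$ is smooth into every $C^{k+2,\alpha}(L)$, so the family is smooth.
\end{proof}

\section{From cylinders to a geodesic}\label{sec:geodesic}

Let $u_s$ be as in Proposition~\ref{prop:solve}. Below we decrease $\epsilon$ finitely many times, and $\partial_t$ denotes the coordinate vector field of $L=S^{n-1}\times[0,1]$.

\begin{prop}\label{prop:web}
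There is a smooth map $\Phi:L\times[0,\epsilon)\to X$ with the following properties.
\begin{enumerate}[(a)]
\item\label{p:slices} For $s>0$, the map $\Phi(\cdot,s)$ is an imaginary special Lagrangian immersion taking $S^{n-1}\times\{i\}$ into $\Lambda_i$.
\item\label{p:taylor} $\Phi(p,t,s)=sA(t)p+s^2R(p,t,s)$ with $R$ smooth.
\item\label{p:omega} $\Phi^*\omega=d(s^2)\wedge dt$.
\item\label{p:horizontal} $i_{\partial_t}\Phi^*\real\Omega=0$.
\end{enumerate}
\end{prop}
\begin{proof}
The map $\widehat\Phi(p,t,s)=s\,f_{u_s}(p,t)$ satisfies~\ref{p:slices} by Proposition~\ref{prop:solve}, Lemma~\ref{lem:liouville} and~\eqref{eq:boundary}. Let $v=\partial_su_s/\dot u_s$. By Lemma~\ref{lem:liouville} and~\eqref{eq:scale},
\begin{equation}\label{eq:tau}
\widehat\Phi^*\omega=d(s^2dt+s^2v\,ds)=d(s^2)\wedge d\tau,\qquad\text{where}\quad\tau=t-\frac{sv}2 .
\end{equation}
Write $\tau_s=\tau(\cdot,s)$. Then $\tau_0=t$. Also $\tau_s=t$ on $\partial L$, since $u_s$ is independent of $s$ there. For small $\epsilon$ we have $\partial_t\tau_s>0$. So $\tau_s:L\to[0,1]$ has no critical points, and $\tau_s^{-1}(i)=S^{n-1}\times\{i\}$.

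Using the metric $f_{u_s}^*g_s$, form the vector field
\[
Y_s=\frac{\grad\tau_s}{|\grad\tau_s|^2}
\]
on $L$. It is smooth in $s$ up to $s=0$, and $Y_0=\partial_t$ by Lemma~\ref{lem:model}. Since $d\tau_s(Y_s)=1$, each flow line crosses $L$ from one boundary sphere to the other in time~$1$. Let $G_s(p,t)$ be the point reached from $(p,0)$ at time $t$. Then $G_s$ is a smooth family of diffeomorphisms of $L$ with $\tau_s\circ G_s=t$ and $G_0=\id$. Define
\[
\Phi(p,t,s)=\widehat\Phi(G_s(p,t),s)=s\,f_{u_s}(G_s(p,t)).
\]
Property~\ref{p:slices} is preserved. Property~\ref{p:taylor} is Taylor's theorem, since $f_{u_0}\circ G_0=f$. Property~\ref{p:omega} follows from~\eqref{eq:tau}.

It suffices to check~\ref{p:horizontal} for $s>0$. The metric that $\Phi$ induces on the slice $L\times\{s\}$ is $s^2G_s^*f_{u_s}^*g_s$. In this metric $\partial_t$ is parallel to $\grad t$ by construction, so $i_{\partial_t}(*dt)=0$. On the slice, \ref{p:omega} gives $i_{\partial_s}\Phi^*\omega=2s\,dt$, so Lemma~\ref{lem:star} gives $i_{\partial_s}\Phi^*\real\Omega=2s\rho*dt$. As $\Phi^*\real\Omega$ vanishes on the slices, we conclude that
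\begin{equation}\label{eq:reomega}
\Phi^*\real\Omega=2s\rho\;ds\wedge*dt ,
\end{equation}
and~\ref{p:horizontal} follows.
\end{proof}

Let $B\subset\R^n$ be the open ball of radius $\epsilon$. Define a cone-smooth family $\Psi_t:B\to X$ by
\[
\Psi_t(sp)=\Phi(p,t,s).
\]

\begin{lemma}\label{lem:c11}
For small $\epsilon$, the map $(x,t)\mapsto\Psi_t(x)$ is $C^{1,1}$ on $B\times[0,1]$, and each $\Psi_t$ is a positive Lagrangian embedding.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:web}\ref{p:taylor}, we have $\Psi_t(x)=A(t)x+E(x,t)$, where
\[
E(x,t)=|x|^2R(x/|x|,t,|x|),\qquad E(0,t)=0.
\]
After decreasing $\epsilon$, the derivatives of $R$ up to order two are bounded. The derivatives of order $k$ of $x/|x|$ and of $|x|$ are $O(|x|^{-k})$. So for $x\neq0$, differentiating in both $x$ and $t$,
\[
E=O(|x|^2),\qquad DE=O(|x|),\qquad D^2E=O(1).
\]
Hence $E$ is $C^1$, with $DE=0$ along $\{x=0\}$. A line segment in $B\times[0,1]$ either lies in $\{x=0\}$ or meets it at most once. So the bound on $D^2E$ shows that $DE$ is Lipschitz.

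Moreover, $d\Psi_t=A(t)+O(\epsilon)$ uniformly on the convex set $B$, and $A(t)$ is injective with positive Lagrangian image. So for small $\epsilon$, each $\Psi_t$ is an embedding and $\Psi_t^*\real\Omega>0$. Finally, $\Psi_t^*\omega=0$ by Proposition~\ref{prop:web}\ref{p:omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:web}]
We begin with~\ref{web:b}. Put $U_t=\Psi_t(B)$. Parts~\ref{p:omega} and~\ref{p:horizontal} of Proposition~\ref{prop:web} give the geodesic equations~\eqref{eq:geodesic} with $h=-s^2=-|x|^2$. By Lemma~\ref{lem:c11}, $(U_t)_t$ is a $C^{1,1}$ geodesic of open positive Lagrangians. For $i=0,1$, the map $\Psi_i$ is a $C^1$ embedding of $B$ into the $n$-manifold $\Lambda_i$, so $U_i$ is an open neighborhood of $q$ in $\Lambda_i$. By~\eqref{eq:boundary} it is star-shaped in $P_i$, and thus a smooth ball.

For~\ref{web:a}, let $Z_s$ be the cylinder represented by $\Phi(\cdot,s)$. Its boundary spheres are the images of $\{|x|=s\}$ under the embeddings $\Psi_0$ and $\Psi_1$. So $Z_s\in\slc$ by Proposition~\ref{prop:web}\ref{p:slices}, and distinct values of $s$ give distinct cylinders. We check the conditions of Definition~\ref{dfn:regular}.

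By Proposition~\ref{prop:web}\ref{p:taylor}, we have $\Phi(\cdot,0)\equiv q$ and $\partial_s\Phi(\cdot,0)=f$. This gives~\ref{reg:point}, and Lemma~\ref{lem:model} gives~\ref{reg:tangent}.

For $s>0$, the form $i_{\partial_s}\Phi^*\omega$ restricts on the slice to $2s\,dt$, which vanishes nowhere. So $\partial_s\Phi$ is nowhere tangent to the Lagrangian $Z_s$, and $\Phi$ is an immersion. Its restrictions to the boundary are the embeddings $\Psi_i|_{B\setminus\{0\}}$ in polar coordinates. This gives~\ref{reg:immersion}.

The path $s\mapsto Z_s$ is injective and has non-zero velocity $2s\,dt$. So it is a diffeomorphism onto a connected open subset of the $1$-manifold $\slc$. After decreasing $\epsilon$, this is a proper subset of its component. Its closure is not compact, because $Z_s$ shrinks to a point as $s\to0$ and so has no limit point in $\slc$. This gives~\ref{reg:ray} and completes the proof.
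\end{proof}

\begin{rem}
The cylinder $Z_s$ is traced out by the level set $\{h=-s^2\}$, so $(Z_s)_s$ is the cylindrical transform of $(U_t)_t$. Since the form~\eqref{eq:reomega} is closed, the function $\tau_s$ of~\eqref{eq:tau} satisfies $d(\rho*d\tau_s)=0$ on $Z_s$. It is therefore the harmonic function that~\cite{cylinders} obtains by solving a Dirichlet problem.
\end{rem}

\end{document}
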